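# Lie-Rinehart triples and quasi-Batalin-Vilkovisky algebras: a short proof of Huebschmann's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Huebschmann's characterization of orientable Lie-Rinehart triples in terms of quasi-Batalin-Vilkovisky algebras. The Maurer-Cartan algebra of the triple is treated as a free module of rank one over the algebra of generalized multivector fields. The orders of the three structure operators then result from counting degrees, and their explicit form from three components of a single Cartan identity. The ground ring is arbitrary, and no finiteness condition is imposed on the subalgebra.

## Introduction

In this paper we give a simpler proof of the culminating result, Theorem 6.10, of Huebschmann's paper [7] on higher homotopies and Maurer-Cartan algebras.

A *Lie-Rinehart triple* $(A,H,Q)$ is a Lie-Rinehart algebra $(A,L)$ with an $A$-module decomposition $L=H\oplus Q$ in which $H$ is a subalgebra. The model is a foliated manifold, with $H$ the vector fields along the leaves and $Q$ a complement. Given an $H$-invariant volume form $\omega$ on $Q$, Huebschmann constructs three operators $d,\Delta_\omega,\Psi_\delta$ on $\mathcal G=\mathrm{Alt}_A(H,\Lambda_AQ)$. His theorem says that they form a quasi-Batalin-Vilkovisky structure and that $\Delta_\omega$ generates the generalized Schouten bracket. Conversely, when linear forms separate the elements of $H$, the quasi-Batalin-Vilkovisky identities force the Lie-Rinehart axioms.

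The proof in [7] compares the three operators with the components of the Cartan-Chevalley-Eilenberg operator $D$ on $\Omega=\mathrm{Alt}_A(L,A)$. It rests on two long evaluations of alternating forms, one for $\Psi_\delta$ (Lemma 5.8.10) and one for the generating property (6.10.2). We keep the comparison but need neither evaluation. The comparison map is an isomorphism of $\mathcal G$-modules, so it preserves commutators with elements of $\mathcal G$. Two observations then suffice:

- *Every* derivation of $\Omega$ that raises the $Q$-degree by $j$ has order at most $j+1$ over $\mathcal G$.
- The Cartan identity $[[D,i_u],i_v]=i_{[u,v]_L}$ has three homogeneous components which give, respectively, the differential $d$, the bracket generated by $\Delta_\omega$, and the operator $\Psi_\delta$.

The tools have a history. Generators of the Schouten bracket and their relation to volume forms are treated by Koszul [10], Witten [14], Huebschmann [5], and Xu [15]. The case of the theorem where $Q$ is also a subalgebra is in [6]. The reading of the Cartan identity as a derived bracket is surveyed by Kosmann-Schwarzbach [8]; see [9] for "quasi" structures and Vitagliano [12] for foliations.

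The idea of transporting a differential along a free module of rank one is also known. Bonechi and Zabzine [2] use it for closed pure spinors, and Boffo and Fiorenza [1] formalize it for operators of order two. Closest to our argument is the work of Gualtieri, Matviichuk, and Scott [4], who obtain the cubic $L_\infty$-algebra of a Dirac structure by decomposing the de Rham operator on a spinor module. For a foliation, our module is an instance of theirs. In another direction, Vitagliano [13] obtains homotopy Batalin-Vilkovisky algebras from right modules over strong homotopy Lie-Rinehart algebras.

These last four papers work on manifolds or over a field of characteristic zero. We know of no proof of the full theorem other than that in [7]. Our contribution is the reduction of the full statement to the two observations above, with no use of Courant algebroids, Clifford algebras, homotopy representations, or results of [7].

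## 1. Lie-Rinehart triples and their Maurer-Cartan algebras

Throughout, $R$ is a commutative ring with 1 and $A$ is a commutative $R$-algebra. Operators are $R$-linear, and $[S,T]$ is their graded commutator. Tensor products and exterior powers are taken over $A$. An $A$-module has *property* P if no non-zero element is annihilated by all $A$-linear forms.

**1.1. Brackets.** Let $L$ be an $A$-module with an $A$-linear map $L\to\mathrm{Der}_R(A)$ and an alternating $R$-bilinear bracket satisfying
$$[u,av]_L=u(a)v+a[u,v]_L .$$
Put
$$\begin{aligned}
K(u,v)(a)&=[u,v]_L(a)-u(v(a))+v(u(a)),\\
J(u,v,w)&=[[u,v]_L,w]_L-[u,[v,w]_L]_L+[v,[u,w]_L]_L .
\end{aligned}$$
The pair $(A,L)$ is a *Lie-Rinehart algebra* when $K=0$ and $J=0$. For the moment we assume neither.

**1.2. The Cartan identities.** Give $\Omega=\mathrm{Alt}_A(L,A)$ the ordinary shuffle product. Insertion of $u\in L$ as first argument is an odd derivation $i_u$. Define
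$$\begin{aligned}
(\lambda_uf)(v_1,\dots,v_k)&=u(f(v_1,\dots,v_k))-\sum_j f(v_1,\dots,[u,v_j]_L,\dots,v_k),\\
(Df)(v_0,\dots,v_k)&=\sum_j(-1)^jv_j\big(f(\dots\widehat{v_j}\dots)\big)
+\sum_{j<l}(-1)^{j+l}f([v_j,v_l]_L,\dots\widehat{v_j}\dots\widehat{v_l}\dots).
\end{aligned}$$
Separating the terms in which the first argument acts or enters a bracket gives
$$[\lambda_u,i_v]=i_{[u,v]_L},\qquad [D,i_u]=\lambda_u. \tag{1.2.1}$$

As is classical, cf. [3, 11], $\lambda_u$ and $D$ are derivations of $\Omega$. This does not involve $K$ or $J$. Indeed, the Leibniz rule makes $\lambda_uf$ $A$-multilinear, and the equation $i_uDf=\lambda_uf-Di_uf$ then shows inductively that the alternating form $Df$ is $A$-multilinear. The product rule, first for $\lambda_u$ and then for $D$, follows by induction on the degree: apply $i_v$ to both sides and use (1.2.1).

The next lemma is classical as well. We include a proof by contractions, in the manner of [3].

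**Lemma 1.3.** *If $(A,L)$ is a Lie-Rinehart algebra, then $D^2=0$. The converse holds when $L$ has property* P.

*Proof.* By (1.2.1), $[D^2,i_u]=[D,\lambda_u]$, and therefore
$$T_{u,v}:=[[D^2,i_u],i_v]=\lambda_{[u,v]_L}-[\lambda_u,\lambda_v].$$
Hence
$$T_{u,v}|_A=K(u,v),\qquad [T_{u,v},i_w]=i_{J(u,v,w)} .$$
If $D^2=0$, then $K=0$ and every linear form annihilates $J(u,v,w)$. This proves the converse.

Now suppose that $K=0$ and $J=0$. Let $S$ be an operator of degree $s\ge0$ that graded commutes with all contractions. For a $k$-form $f$,
$$i_{v_1}\cdots i_{v_{k+s}}Sf=\pm S\,i_{v_1}\cdots i_{v_{k+s}}f .$$
Thus $S=0$ if $s>0$, and also if $s=0$ and $S|_A=0$. Apply this to $T_{u,v}$, then to $[D^2,i_u]$, and then to $D^2$. ∎

**1.4. Triples.** Suppose that $L=H\oplus Q$ as an $A$-module, with $[H,H]_L\subseteq H$. For $x\in H$ and $\xi,\eta\in Q$, write
$$[x,\xi]_L=x\cdot\xi-\xi\cdot x,\qquad [\xi,\eta]_L=[\xi,\eta]_Q+\delta(\xi,\eta),$$
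where $x\cdot\xi$ and $[\xi,\eta]_Q$ lie in $Q$, while $\xi\cdot x$ and $\delta(\xi,\eta)$ lie in $H$. These data are precisely an *almost pre-Lie-Rinehart triple* in the sense of [7], whose axioms (1.5.6)–(1.5.11) are the components of the rules in 1.1.

The triple is a *pre-Lie-Rinehart triple* if $(A,H)$ is a Lie-Rinehart algebra and $x\cdot\xi$ is a Lie algebra action of $H$ on $Q$. It is a *Lie-Rinehart triple* if $(A,L)$ is a Lie-Rinehart algebra.

From now on the triple is *orientable*, as in [7, Section 6]. This means that $Q$ is finitely generated and projective of constant rank $n$ and carries an *invariant orientation form*. Such a form is an $A$-module isomorphism $\omega\colon\Lambda^nQ\to A$ with
$$x(\omega(\xi_1,\dots,\xi_n))=\sum_j\omega(\xi_1,\dots,x\cdot\xi_j,\dots,\xi_n)\qquad(x\in H). \tag{1.4.1}$$

## 2. The Maurer-Cartan algebra as a free module

**2.1. The $Q$-degree.** Let $\mathcal A=\mathrm{Alt}_A(H,A)$ and $Q^*=\mathrm{Hom}_A(Q,A)$. Since $\Lambda L=\Lambda H\otimes\Lambda Q$ and $Q$ is finitely generated and projective,
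$$\Omega=\mathcal A\otimes\Lambda Q^* .$$
We say that the elements of $\mathcal A\otimes\Lambda^rQ^*$ have *$Q$-degree* $r$. The contraction $i_\xi$ lowers this degree by one for $\xi\in Q$, and $i_x$ preserves it for $x\in H$.

Since $[H,H]_L\subseteq H$, the formula for $D$ shows that
$$D=D_0+D_1+D_2,$$
where $D_j$ is a derivation that raises the $Q$-degree by $j$. Comparing $Q$-degrees in $[[D,i_u],i_v]=i_{[u,v]_L}$, we obtain
$$[[D_0,i_x],i_\xi]=i_{x\cdot\xi}, \tag{2.1.1}$$
$$[[D_1,i_\xi],i_\eta]=i_{[\xi,\eta]_Q}, \tag{2.1.2}$$
$$[[D_2,i_\xi],i_\eta]=i_{\delta(\xi,\eta)}. \tag{2.1.3}$$

Regard $\omega$ as an element of $\Lambda^nQ^*\subseteq\Omega$. Then
$$D_0\omega=D_1\omega=D_2\omega=0. \tag{2.1.4}$$
The last two forms vanish because their $Q$-degree exceeds $n$. The first vanishes because $(D_0\omega)(x,\xi_1,\dots,\xi_n)$ is the difference of the two sides of (1.4.1).

**2.2. The module structure.** Consider the graded tensor product algebra
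$$\mathcal G=\mathcal A\otimes\Lambda Q=\mathrm{Alt}_A(H,\Lambda Q),\qquad \mathcal G^q_p=\mathcal A^q\otimes\Lambda^pQ .$$
An element $g\in\mathcal G^q_p$ has degree $|g|=p-q$.

Let $\alpha\in\mathcal A$ act on $\Omega$ by multiplication, and let $\xi\in Q$ act by $i_\xi$. Since $i_\xi\alpha=0$ and $i_\xi^2=0$, this makes $\Omega$ a $\mathcal G$-module. The $\mathcal G$-linear map
$$\mathcal G\longrightarrow\Omega,\qquad g\longmapsto g\omega, \tag{2.2.1}$$
is bijective. Indeed, it is $\mathrm{id}_{\mathcal A}$ tensored with the contraction maps $\Lambda^pQ\to\Lambda^{n-p}Q^*$. After localizing so that $Q$ is free, these maps match the standard bases up to units.

For $x\in H$, the operator $i_x$ on $\Omega$ corresponds under (2.2.1) to the odd derivation $i_x\otimes\mathrm{id}$ of $\mathcal G$, which we also write as $i_x$.

**2.3. Differential operators.** We identify an element of $\mathcal G$ with the operator by which it acts. A homogeneous operator $T$ on $\mathcal G$ or $\Omega$ has *order* $\le k$ *over* $\mathcal G$ if
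$$[\cdots[[T,g_0],g_1],\dots,g_k]=0\qquad\text{for all } g_0,\dots,g_k\in\mathcal G .$$
On $\mathcal G$, the value of this commutator at $1$ is Koszul's form $\Phi_T^{k+1}(g_0,\dots,g_k)$, whose vanishing defines the order in [7, 10].

The commutator is graded symmetric in the $g_j$, since $\mathcal G$ is graded commutative. In its last argument it obeys the product rule
$$[S,gh]=[S,g]h+(-1)^{|S||g|}g[S,h]. \tag{2.3.1}$$
It therefore suffices to test its vanishing when every $g_j$ lies in $\mathcal A$ or in $Q$.

**Lemma 2.4.** *A homogeneous derivation of $\Omega$ that raises the $Q$-degree by $j\ge0$ has order $\le j+1$ over $\mathcal G$.*

*Proof.* Assign weight $r+1$ to a derivation $T$ that changes the $Q$-degree by $r$. Assign weight $r$ to multiplication by a form $f$ of $Q$-degree $r$. For $\alpha\in\mathcal A$ and $\xi\in Q$, the commutator $[T,i_\xi]$ is a derivation, and the other three commutators are multiplications:
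$$[T,\alpha]=T(\alpha),\qquad [f,i_\xi]=\pm\, i_\xi(f),\qquad [f,\alpha]=0 .$$
So each commutator with a generator of $\mathcal G$ gives an operator of one of the two kinds, with weight lowered by one.

An operator of weight $-1$ is zero. There are no non-zero forms of $Q$-degree $-1$, and a derivation that lowers the $Q$-degree by two annihilates $\mathcal A$ and $Q^*$, which generate $\Omega$. ∎

## 3. Quasi-Batalin-Vilkovisky algebras

**3.1. Definitions.** Let
$$d\colon\mathcal G^q_p\to\mathcal G^{q+1}_p,\qquad
\Delta\colon\mathcal G^q_p\to\mathcal G^q_{p-1},\qquad
\Psi\colon\mathcal G^q_p\to\mathcal G^{q-1}_{p-2}$$
be operators of orders $\le1$, $\le2$, $\le3$, respectively, each annihilating $1$. They make $\mathcal G$ a *quasi-Batalin-Vilkovisky algebra* if
$$d^2=0,\quad d\Delta+\Delta d=0,\quad d\Psi+\Delta^2+\Psi d=0,\quad \Delta\Psi+\Psi\Delta=0,\quad\Psi^2=0. \tag{3.1.1}$$
These are the homogeneous components of the equation $(d+\Delta+\Psi)^2=0$. In this situation, $\Delta$ is a *strict generator* of a bracket $\{\cdot,\cdot\}$ if
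$$\{g,h\}=(-1)^{|g|}\big(\Delta(gh)-(\Delta g)h-(-1)^{|g|}g\,\Delta h\big). \tag{3.1.2}$$

**3.2. The structure attached to a triple.** We recall the four operations of [7] in our sign convention, which is matched with that of [7] in Remark 3.4.

The *Lie-Rinehart differential* $d$ is minus the usual Cartan-Chevalley-Eilenberg operator of $H$ with coefficients in $\Lambda Q$. Thus it is the odd derivation of $\mathcal G$ with
$$d\alpha=-D_0\alpha,\qquad (d\xi)(x)=-x\cdot\xi. \tag{3.2.1}$$
The operators $\Delta_\omega$ and $\Psi_\delta$ are given by
$$(\Delta_\omega g)\,\omega=-D_1(g\omega), \tag{3.2.2}$$
$$\Psi_\delta(\alpha\,\xi_1\cdots\xi_p)=\sum_{j<k}(-1)^{j+k}\,(i_{\delta(\xi_j,\xi_k)}\alpha)\,\xi_1\cdots\widehat{\xi_j}\cdots\widehat{\xi_k}\cdots\xi_p. \tag{3.2.3}$$

The bracket of [7, (5.8.3)], written here with braces, is determined by the rules
$$\{g,h\}=-(-1)^{(|g|-1)(|h|-1)}\{h,g\},\qquad
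\{g,hh'\}=\{g,h\}h'+(-1)^{(|g|-1)|h|}h\{g,h'\} \tag{3.2.4}$$
and by its values on the generators $\alpha,\beta\in\mathcal A$ and $\xi,\eta\in Q$:
$$\{\alpha,\beta\}=0,\qquad\{\xi,\alpha\}=\xi(\alpha),\qquad\{\xi,\eta\}=[\xi,\eta]_Q. \tag{3.2.5}$$
Here
$$(\xi(\alpha))(x_1,\dots,x_q)=\xi(\alpha(x_1,\dots,x_q))-\sum_j\alpha(x_1,\dots,\xi\cdot x_j,\dots,x_q).$$
In other words, $\xi(\alpha)$ is the component of $\lambda_\xi\alpha$ of $Q$-degree zero. The proof below also shows that $\Psi_\delta$ and the bracket are well defined.

**Theorem 3.3** (Huebschmann [7, Theorem 6.10]). *Fix an orientable pre-Lie-Rinehart triple $(A,H,Q)$ and an invariant orientation form $\omega$.*

(i) *If $(A,H,Q)$ is a Lie-Rinehart triple, then $d,\Delta_\omega,\Psi_\delta$ make $\mathcal G$ a quasi-Batalin-Vilkovisky algebra, and $\Delta_\omega$ is a strict generator of the bracket* (3.2.4)–(3.2.5).

(ii) *If $H$ has property* P *and $d,\Delta_\omega,\Psi_\delta$ make $\mathcal G$ a quasi-Batalin-Vilkovisky algebra, then $(A,H,Q)$ is a Lie-Rinehart triple.*

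*Proof.* Using (2.2.1), define operators $\partial_0,\partial_1,\partial_2$ on $\mathcal G$ by
$$(\partial_jg)\,\omega=-D_j(g\omega).$$
Then $\partial_j$ maps $\mathcal G^q_p$ to $\mathcal G^{q+1-j}_{p-j}$, and $\partial_1=\Delta_\omega$. Since (2.2.1) is $\mathcal G$-linear, Lemma 2.4 shows that $\partial_j$ has order $\le j+1$. By (2.1.4), $\partial_j(1)=0$.

**3.3.1. The operator $\partial_0$ is $d$.** Having order $\le1$ and annihilating $1$, the operator $\partial_0$ is a derivation. Since $D_0\omega=0$, we have $\partial_0\alpha=-D_0\alpha$.

Now apply (2.1.1) to $\omega$. The forms $D_0\omega$, $i_x\omega$, and $i_xi_\xi\omega$ vanish, so what remains is
$$i_xD_0i_\xi\omega=i_{x\cdot\xi}\,\omega .$$
This says that $(\partial_0\xi)(x)=-x\cdot\xi$. By (3.2.1), $\partial_0=d$.

**3.3.2. The operator $\partial_1$ generates the bracket.** Since $\partial_1$ has order $\le2$, the operator
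$$B(g,h)=(-1)^{|g|}[[\partial_1,g],h]$$
graded commutes with $\mathcal G$. It is therefore multiplication by its value at $1$, which is the right-hand side of (3.1.2) for $\Delta=\partial_1$. The graded symmetry of the double commutator and the product rule (2.3.1) give the two rules (3.2.4) for $B$.

It remains to check (3.2.5). We have $B(\alpha,\beta)=0$ for degree reasons, and $B(\xi,\eta)=[\xi,\eta]_Q$ by (2.1.2). Finally, $B(\xi,\alpha)$ acts on $\Omega$ as $[[D_1,i_\xi],\alpha]$. The derivation $[D_1,i_\xi]$ is the component of $\lambda_\xi$ that preserves the $Q$-degree, so this commutator is multiplication by $\xi(\alpha)$. Hence $B=\{\cdot,\cdot\}$.

**3.3.3. The operator $\partial_2$ is $\Psi_\delta$.** By (2.1.3),
$$[[\partial_2,\xi],\eta]=-i_{\delta(\xi,\eta)} .$$
Both $\partial_2$ and $[\partial_2,\xi]$ annihilate $\mathcal A$, for degree reasons. Let $\alpha\in\mathcal A^q$. Moving first the odd operator $\partial_2$ and then the even operators $[\partial_2,\xi_j]$ to the right, we find
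$$\begin{aligned}
\partial_2(\xi_1\cdots\xi_p\,\alpha)
&=\sum_j(-1)^{j-1}\xi_1\cdots\xi_{j-1}\,[\partial_2,\xi_j](\xi_{j+1}\cdots\xi_p\,\alpha)\\
&=\sum_{j<k}(-1)^{j+p-k}\,\xi_1\cdots\widehat{\xi_j}\cdots\widehat{\xi_k}\cdots\xi_p\;i_{\delta(\xi_j,\xi_k)}\alpha .
\end{aligned}$$
Putting the factors from $\mathcal A$ in front on both sides contributes the sign $(-1)^{pq+(p-2)(q-1)}=(-1)^p$. The result is (3.2.3).

**3.3.4. Conclusion.** We have shown that $d,\Delta_\omega,\Psi_\delta$ have the required orders and annihilate $1$, that (3.1.2) holds, and that (2.2.1) carries $d+\Delta_\omega+\Psi_\delta$ to $-D$. The identities (3.1.1) are thus equivalent to $D^2=0$, and Lemma 1.3 gives (i).

The projective module $Q$ has property P, so $L=H\oplus Q$ has it whenever $H$ does. The converse part of Lemma 1.3 therefore gives (ii). ∎

**Remark 3.4 (signs).** In [7], forms are subject to the Eilenberg-Koszul convention. The passage to that convention is the map $\sigma$ that multiplies $\mathcal G^q_p$ by $(-1)^{pq+q(q-1)/2}$. It carries our product to the Eilenberg-Koszul product, and on $\mathcal G^q_p$,
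$$\sigma d\sigma^{-1}=(-1)^{p+q}d,\qquad\sigma\Delta_\omega\sigma^{-1}=(-1)^q\Delta_\omega .$$

The first operator is that of [7, (2.2.8)]. The second is that of [7, (6.10.1)], defined there by $\phi^\omega\Delta=(-1)^{n+1}d_1\phi^\omega$. Indeed, in our notation $\phi^\omega(g)=(-1)^{p(p-1)/2}g\omega$, and $d_1=(-1)^{k+1}D_1$ on $k$-forms.

Formulas (3.2.3)–(3.2.5) keep their shape under $\sigma$ and give [7, (5.8.4), (5.8.5)]. Here contraction means the odd derivation of $\mathcal A$ that extends evaluation of $1$-forms, as the axioms of [7, Section 4] require. For the Eilenberg-Koszul product, this derivation acts on $q$-forms as $(-1)^{q-1}$ times insertion in the first argument, and [7, (4.11.7)] must be read with this factor.

**Remark 3.5.** Steps 3.3.1–3.3.3 use neither the Jacobi identity nor the flatness of the action of $H$ on $Q$. Hence $\Delta_\omega$ generates the bracket for every orientable almost pre-Lie-Rinehart triple.

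Property P, on the other hand, cannot be dropped from (ii). Take $R=A=\mathbb Z$, let $H=\mathbb Z/3$ be abelian and act trivially on $Q=\mathbb Z\xi\oplus\mathbb Z\eta$, and put
$$[\xi,\eta]_Q=\eta,\qquad\delta=0,\qquad\xi\cdot x=0,\qquad\eta\cdot x=x .$$
This is an orientable pre-Lie-Rinehart triple. Since $H$ is torsion, $(\Omega,D)$ is the cochain complex of the Lie algebra $Q$, so $D^2=0$ and $\mathcal G$ is a quasi-Batalin-Vilkovisky algebra. But $J(\xi,\eta,x)=x$, so the triple is not a Lie-Rinehart triple.

**Illustration 3.6.** For a foliated manifold with a basic transverse volume form $\omega$, the algebra $\Omega$ is the de Rham algebra, and $\mathcal G$ consists of the leafwise forms with values in transverse multivectors. The quasi-Batalin-Vilkovisky structure is minus the de Rham operator, written in the $\mathcal G$-basis $\omega$. In the language of [4], $\omega$ is a closed pure spinor for the Dirac structure formed by the tangent and conormal bundles of the foliation.
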